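\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{Principal bundles over henselian valued fields,\\ without compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

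\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $K$ be a henselian valued field whose completion is separable
over $K$, and let $X\to Y$ be a torsor under an algebraic $K$-group $G$. Gabber, Gille and
Moret-Bailly proved that $X(K)$ is a principal $G(K)$-bundle over a locally closed subset of
$Y(K)$ when $Y$ is a variety. We give a short proof of their full theorem, including the
closedness criteria and the case of algebraic spaces. It uses no compactification, no
integral model and no approximation theorem. The reduction to smooth groups rests on one
topological fact: a Frobenius map $L\to K$, where $L/K$ is finite and purely inseparable, is a
closed embedding.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Notation}
Throughout, $K$ is a field with a nontrivial valuation $v$ of arbitrary rank, and it carries
the topology defined by $v$. We write $\Fm$ for the maximal ideal of the valuation ring,
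$\wh K$ for the completion and $\ol K$ for an algebraic closure.

\begin{definition}[{\cite{GGM}}]
The valued field $K$ is \emph{admissible} if it is henselian and $\wh K$ is separable
over $K$.
\end{definition}

By a \emph{$K$-space} we mean a quasi-separated algebraic space $X$ of finite type over $K$.
It is \emph{locally separated} if its diagonal is an immersion, as is the case for schemes.
The set $X(K)$ has a natural topology, recalled in \S\,\ref{ss:top}, and the resulting space
is written $X_\Top$.

An algebraic $K$-group $G$, which need not be smooth or affine, has a largest smooth subgroup
$G^\natural$ (see \S\,\ref{ss:H}). Gabber's condition on $G$ is:
\[
\text{every torus of $G_{\ol K}$ is contained in $(G^\natural)_{\ol K}$.}\tag{$*$}
\]
Our purpose is to give a simpler proof of the following result of Gabber, Gille and
Moret-Bailly, the main theorem of \cite{GGM}.

\begin{theorem}\label{main}
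Assume that $K$ is admissible. Let $f:X\to Y$ be a torsor over a $K$-space $Y$ under an
algebraic $K$-group $G$, and let $I$ be the image of $f_\Top:X_\Top\to Y_\Top$.
\begin{enumerate}
\item[\rm(1)] The subset $I$ of $Y_\Top$ is
 \begin{enumerate}
 \item[\rm(a)] always locally closed;
 \item[\rm(b)] open and closed when $G$ is smooth or $K$ is perfect;
 \item[\rm(c)] closed when $G$ satisfies $(*)$. This covers the cases where $G^\circ_\red$ is
 smooth, where $G^\circ$ is commutative, and where $G_{\ol K}$ contains no nontrivial torus.
 \end{enumerate}
\item[\rm(2)] The map $X_\Top\to I$ is open, so it induces a homeomorphism
$X_\Top/G(K)\to I$.
\item[\rm(3)] When $Y$ is locally separated, $X_\Top\to I$ is a principal $G_\Top$-bundle.
\end{enumerate}
\end{theorem}

\subsection{Plan of the proof}
For smooth $G$ the theorem follows from Hensel's lemma. Suppose that $G$ is not smooth.
Choose a finite purely inseparable extension $L/K$ such that $S=(G_L)_\red$ is smooth, and let
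$H\subset G$ be the subgroup of points that fall into $S$ after extension of scalars to $L$.
Then $H\ne G$, but $H(K)=G(K)$. We factor $f$ as
\[
X\xrightarrow{\ \pi\ }Z=X/H\xrightarrow{\ j\ }W\xrightarrow{\ \rho\ }Y,
\]
where $W$ is the Weil restriction of $X_L/S$ along $Y_L\to Y$. The morphism $\pi$ is an
$H$-torsor, to which the theorem applies by noetherian induction. The morphism $j$ is a
twisted form of the inclusion of an orbit. It is therefore an immersion, and it is closed
under $(*)$.

The point of the proof is that \emph{$\rho_\Top$ is a closed embedding}, although $\rho$ is in
general neither proper nor quasi-finite. Indeed, for a suitable power $q$ of the
characteristic, a $K$-point of $W$ above $y$ has coordinates $t_i\in L$ which satisfy
\[
t_i^q=a_i(y),
\]
where the $a_i$ are regular functions on $Y$. So it is enough to know that $t\mapsto t^q$ is a
closed embedding of $L$ into $K$, and this follows from admissibility by linear algebra.

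\subsection{Application to homogeneous spaces and orbits}
Let an algebraic $K$-group $M$ act on a $K$-variety $V$, and let $G$ be the stabilizer of a
point $x\in V(K)$. Then $M\to M/G$ is a $G$-torsor and $M/G\to V$ is an immersion. As in
\cite{GGM}, it follows that for admissible $K$ the orbit $M(K)x$ is locally closed in
$V_\Top$, and that $M_\Top$ is a principal $G_\Top$-bundle over it.

\subsection{Plan of the article}
The factorization is constructed in \S\,\ref{s:actions}, where the valuation plays no role.
In \S\,\ref{s:smooth} we prove what is needed about $X_\Top$ and treat smooth groups. The map
$\rho_\Top$ is studied in \S\,\ref{s:adm}, and the induction is carried out in
\S\,\ref{s:proof}. Finally, \S\,\ref{s:ex} works out an example and shows that the
separability hypothesis is necessary.

\begin{remark}[earlier work]
The proof in \cite{GGM} passes from $G$ to $G^\natural$ in one step and has two substantial
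inputs. The first is Gabber's equivariant compactification of $G/G^\natural$
\cite[Th.~5.2]{GGM}, which is built from punctual Hilbert schemes and Thomason's extension of
equivariant sheaves. The second is a theorem on proper morphisms \cite[\S\,4.2]{GGM}, which
relies on Nagata compactification for algebraic spaces and on Moret-Bailly's extension
\cite{MB} of Greenberg's approximation theorem. We neither use nor reprove these results. The
compactification has other applications; see \cite[\S\,6]{FG}.

The group theory of \S\,\ref{s:actions} is not new. The subgroup $H$, the immersion of $G/H$
into a Weil restriction, its closedness under $(*)$ and the noetherian induction all occur
inside Gabber's construction \cite[\S\S\,5.3--5.4]{GGM}. Bouthier, \v{C}esnavi\v{c}ius and
Scavia descend through the same subgroups one at a time in order to extend sections of
quotients of torsors \cite[proof of Th.~3.2.2]{BCS}. Likewise \S\,\ref{s:smooth} follows
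\cite[\S\,3]{GGM} and \cite[\S\,2]{Ce}, and Lemma~\ref{frob} is a variant of
\cite[4.1.1]{GGM}.

What we add is Proposition~\ref{rho}, with the observation that it lets the induction run on
Theorem~\ref{main} itself. The closest argument known to us is that of \cite[\S\,4.3]{GGM},
which avoids compactification in the special case where $G/G^\natural$ is finite. No statement
of \cite{GGM} or \cite{BCS} is assumed below.
\end{remark}

\subsection{Conventions}\label{ss:conv}
A \emph{variety} is a scheme of finite type over a field, and an \emph{algebraic group} is a
group scheme of finite type over a field. Subgroups are closed subgroup schemes. Torsors are
right torsors, and both torsors and quotients are taken in the fppf topology. An
\emph{embedding} of topological spaces is a homeomorphism onto a subspace. It is called open,
closed or locally closed if that subspace is.

We use the following standard facts. The other classical results that we need are stated where
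they are used.

\smallskip\noindent\emph{Quotients and orbits} \cite[III, \S\,3, 5.2 and 5.4]{DG}. The quotient
of an algebraic group $G$ by a subgroup is a variety. If $G$ acts on a variety $V$ and $H$ is
the stabilizer of a rational point, the orbit morphism $G/H\to V$ is an immersion.

\smallskip\noindent\emph{Descent} (\cite[6.3]{Ar}, \cite[Tag 04SK]{SP}, \cite[2.7.1 and
17.7.3]{EGA}). A sheaf over an algebraic space $Y$ that is an algebraic space fppf locally on
$Y$ is an algebraic space. The following properties of a morphism are fppf local on the
target: finite type, quasi-separated, smooth, affine, finite, quasi-compact immersion, closed
immersion. In particular, the torsor $X$ of Theorem~\ref{main} is a $K$-space.

\smallskip\noindent\emph{Weil restriction} \cite[\S\,7.6]{BLR}. Let $L/K$ be an extension of
finite degree $d$, let $Y$ be a $K$-space and let $Q\to Y_L$ be affine of finite type. We write
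$\Res(Q/Y)$ for the sheaf $T\mapsto\Hom_{Y_L}(T_L,Q)$ on $Y$-schemes. Its formation commutes
with base change on $Y$. If $Y$ is affine and $Q$ is a closed subscheme of $\Aa^n_{Y_L}$, then
$\Res(Q/Y)$ is the closed subscheme of $\Aa^{nd}_Y$ obtained by expanding the coordinates and
the equations of $Q$ in a $K$-basis of $L$. We always give $L\cong K^d$ the product topology,
which does not depend on the basis.

\section{Actions of algebraic groups: recollections and complements}\label{s:actions}

\subsection{Closed orbits}
The next lemma is a version of \cite[2.4.7]{GGM} for groups that need not be affine. The
argument with a Borel subgroup is classical; see \cite[\S\,2.13]{St}.

\begin{lemma}\label{orbit}
Over an algebraically closed field $k$, let an algebraic group $G$ act on an affine variety
$V$. If $w\in V(k)$ is fixed by every torus of $G$, then the orbit of $w$ is closed.
\end{lemma}

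\begin{proof}
The set $G(k)w$ is a finite union of translates of $G^\circ(k)w$. So we may replace $G$ by
$G^\circ_\red$ and $V$ by $V_\red$, and argue with $k$-points. By Chevalley's theorem
\cite[Th.~1.1]{Co1}, $G$ is an extension of an abelian variety by a smooth connected affine
group. Let $B$ be a Borel subgroup of the latter. Then $G/B$ is proper, and $B=UT$ with $U$
unipotent and $T$ a torus \cite[11.1 and 10.6]{Bo}. The set $F=Bw=Uw$ is closed, because the
orbits of a unipotent group in an affine variety are closed (Kostant--Rosenlicht,
\cite[4.10]{Bo}).

Since $F$ is $B$-stable, the closed subset $\{(g,x)\mid g^{-1}x\in F\}$ of $G\times V$ is a
union of fibres of the open surjection $G\times V\to G/B\times V$. Its image in $G/B\times V$
is therefore closed. By properness, so is the projection of that image to $V$, which is $Gw$.
\end{proof}

\subsection{One step towards the largest smooth subgroup}\label{ss:H}
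Let $G$ be an algebraic $K$-group. In characteristic zero $G$ is smooth by Cartier's theorem,
so in \S\S\,\ref{ss:H}--\ref{ss:twist} we assume that $K$ has characteristic $p>0$.

There is a finite purely inseparable extension $L/K$ such that $S=(G_L)_\red$ is geometrically
reduced \cite[4.6.6]{EGA}. Then $S\times_LS$ is reduced, so $S$ is a subgroup of $G_L$, and it
is smooth. Since $S$ and $G_L$ have the same points, the $L$-variety $Q_0=G_L/S$ has a single
point, which is rational. Thus $Q_0=\Spec C$, where $C=L\oplus\Fn$ is a finite $L$-algebra and
$\Fn$ is a nilpotent ideal. Fix a power $q$ of $p$ such that $\Fn^q=0$ and $t^q\in K$ for all
$t\in L$. Then
\begin{equation}\label{eq:C}
c^q\in K\quad\text{for all }c\in C.
\end{equation}

The group $G$ acts on the left on the affine $K$-variety $W_0=\Res(Q_0/\Spec K)$: a point
$g\in G(T)$ acts on $W_0(T)=Q_0(T_L)$ through its base change $g_L\in G_L(T_L)$. Let
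$w\in W_0(K)=Q_0(L)$ be the neutral coset and let $H\subset G$ be its stabilizer. For every
$K$-scheme $T$ we have
\begin{equation}\label{eq:H}
H(T)=\{g\in G(T)\mid g_L:T_L\to G_L\text{ factors through }S\}.
\end{equation}

\begin{lemma}\label{H}
We have $H(K)=G(K)$, and $H$ contains every smooth subgroup of $G$. If $G$ is not smooth, then
$H\neq G$.
\end{lemma}

\begin{proof}
If $T$ is smooth over $K$, then $T_L$ is reduced, so $H(T)=G(T)$ by \eqref{eq:H}. This gives
the first two assertions. If $H=G$, then \eqref{eq:H} with $T=G$ and $g=\id$ gives $G_L=S$, so
$G$ is smooth.
\end{proof}

Since $G$ is noetherian, repeating the passage from $G$ to $H$ leads in finitely many steps to
a smooth subgroup containing all the others. This is $G^\natural$, and we have
$H^\natural=G^\natural$.

\begin{lemma}\label{j0}
The orbit morphism $j_0:G/H\to W_0$ is an immersion. If $G$ satisfies $(*)$, then $j_0$ is a
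closed immersion and $H$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The first assertion was recalled in \S\,\ref{ss:conv}. Under $(*)$, every torus of $G_{\ol K}$
lies in $(G^\natural)_{\ol K}=(H^\natural)_{\ol K}$. Hence $H$ satisfies $(*)$, and all these
tori fix $w$. By Lemma~\ref{orbit} the immersion $(j_0)_{\ol K}$ has closed image, so $j_0$ is
a closed immersion.
\end{proof}

\subsection{Twisting by a torsor}\label{ss:twist}
Keep the notation of \S\,\ref{ss:H}. Given a $G$-torsor $f:X\to Y$ over a $K$-space, put
\[
Z=X/H,\qquad Q=X_L/S,\qquad W=\Res(Q/Y).
\]
These sheaves commute with base change on $Y$. For the trivial torsor they are the products
over $K$ of $Y$ with $G/H$, $Q_0$ and $W_0$. By descent, $Q$ is finite over $Y_L$, the sheaves
$Z$ and $W$ are $K$-spaces, and the projection $\rho:W\to Y$ is affine.

\begin{proposition}\label{factor}\leavevmode
\begin{enumerate}
\item[\rm(1)] The morphism $f$ factors as
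$X\xrightarrow{\pi}Z\xrightarrow{j}W\xrightarrow{\rho}Y$, where $\pi$ is an $H$-torsor and $j$
is an immersion. If $G$ satisfies $(*)$, then $j$ is a closed immersion.
\item[\rm(2)] Suppose that $Y=\Spec A$ and write $Q=\Spec D$. Then $A\subset D$, and $b^q\in A$
for every $b\in D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Sending $x\in X(T)$ to the image of $x_L$ in $Q(T_L)$ defines a $Y$-morphism $X\to W$. It
is $H$-invariant by \eqref{eq:H}, so it factors through the $H$-torsor $\pi:X\to Z$ and
induces $j:Z\to W$. For the trivial torsor, $j=\id_Y\times j_0$. We conclude by Lemma~\ref{j0}
and descent.

(2) Let $A'$ be a faithfully flat $A$-algebra that trivializes $X$. Then
$D\otimes_AA'\cong C\otimes_KA'$ as $A'$-algebras; in particular $A\to D$ is injective. By
\eqref{eq:C} and the additivity of Frobenius, all $q$-th powers in $C\otimes_KA'$ lie in $A'$.
So the class of $b^q$ is killed by the map $D/A\to(D/A)\otimes_AA'$, which is injective by
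faithful flatness.
\end{proof}

\subsection{Groups satisfying Gabber's condition}

\begin{lemma}\label{star}
An algebraic $K$-group $G$ satisfies $(*)$ if $G^\circ_\red$ is smooth, if $G^\circ$ is
commutative, or if $G_{\ol K}$ has no nontrivial torus.
\end{lemma}

\begin{proof}
Let $T$ be a torus of $G_{\ol K}$; it is reduced and connected. In the first case
$G^\circ_\red$ is a smooth subgroup whose base change to $\ol K$ is $(G^\circ_{\ol K})_\red$,
and this contains $T$. In the second case, for $n$ invertible in $K$, the $n$-torsion subgroup
$G^\circ[n]$ has zero Lie algebra. It is therefore \'etale and lies in $G^\natural$. The union
of the corresponding subgroups $T[n]$ is dense in $T$, so $T\subset(G^\natural)_{\ol K}$. In
the third case there is nothing to prove.
\end{proof}

\section{Henselian valued fields; the case of a smooth group}\label{s:smooth}

In this section $K$ is only assumed to be henselian.

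\subsection{The topology on rational points}\label{ss:top}
For $K$-varieties $V$, the usual topology on $V(K)$ has the following properties
\cite[2.1 and 3.1]{Co2}. On $\Aa^1(K)=K$ it is the given topology, morphisms induce continuous
maps, open and closed immersions induce open and closed embeddings, and products go to
products.

For a $K$-space $X$, a subset of $X(K)$ is declared open if its inverse image in $V(K)$ is open
for every morphism $V\to X$ from an affine $K$-variety. This defines $X_\Top$. Closed subsets
are detected in the same way, morphisms induce continuous maps, and for varieties we recover
the usual topology.

\begin{lemma}\label{test}
Let $g:X\to Y$ be a morphism of $K$-spaces. Suppose that $(X\times_YV)_\Top\to V_\Top$ is open
(resp.\ closed) for every affine $K$-variety $V$ over $Y$. Then $g_\Top$ is open (resp.\
closed). In particular, an immersion induces a locally closed embedding, which is open or
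closed if the immersion is.
\end{lemma}

\begin{proof}
For $\Omega\subset X(K)$, the inverse image of $g(\Omega)$ in $V(K)$ is the image of the
inverse image of $\Omega$ in $(X\times_YV)(K)$. This proves the first assertion. The second
follows for open and for closed immersions, and then for all immersions by composition.
\end{proof}

Every $K$-point $x$ of a $K$-space $X$ lifts to a $K$-point of an affine variety that is
\'etale over $X$ \cite[II, 6.4]{Kn}. We call such a variety a \emph{chart} at $x$.

\subsection{Smooth morphisms}

\begin{proposition}\label{open}
Let $g:X\to Y$ be a morphism of $K$-spaces.
\begin{enumerate}
\item[\rm(1)] If $g$ is smooth, then $g_\Top$ is open.
\item[\rm(2)] We have $(X\times_KX')_\Top=X_\Top\times X'_\Top$ for every $K$-space $X'$. If
$Y$ is locally separated, then $(X\times_YX)_\Top$ is a subspace of $X_\Top\times X_\Top$.
\item[\rm(3)] If $g$ is smooth and $Y$ is locally separated, then $g_\Top$ has a continuous
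section near each point of its image.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) First let $g$ be an \'etale morphism of varieties. Working locally, we may assume that
$Y=\Spec A$ and that $X$ is an open subscheme of $\Spec A[t]/(P)$ on which
$\partial P/\partial t$ is invertible \cite[\S\,2.3, Prop.~3]{BLR}. Let $(y_0,t_0)\in X(K)$ and
put $c=(\partial P/\partial t)(y_0,t_0)$. For any $\varepsilon\in K^\times$ close enough to
$0$, the polynomial
\[
(c\varepsilon)^{-1}P(y,t_0+\varepsilon\tau)\in K[\tau]
\]
belongs to $\tau+\Fm[\tau]$ when $y=y_0$. Since $\Fm$ is open, the same holds for all $y$ in a
neighbourhood of $y_0$ depending on $\varepsilon$. By Hensel's lemma, a polynomial in
$\tau+\Fm[\tau]$ has a root in $\Fm$ \cite[Th.~4.1.3]{EP}. So for these $y$ the polynomial
$P(y,t)$ has a root in $t_0+\varepsilon\Fm$. Hence $g_\Top$ is open.

A smooth morphism of varieties is locally an \'etale morphism to $\Aa^n_Y$ followed by the
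projection to $Y$ \cite[\S\,2.2, Prop.~11]{BLR}, so it too is open on $K$-points. In general,
Lemma~\ref{test} allows us to assume that $Y$ is a variety. If $\Omega\subset X_\Top$ is open,
then $g(\Omega)$ is the union, over all charts $U\to X$, of the images in $Y(K)$ of the inverse
images of $\Omega$ in $U(K)$. These are open by the case of varieties.

(2) For charts $U\to X$ and $U'\to X'$, consider the continuous maps
\[
U_\Top\times U'_\Top=(U\times_KU')_\Top\longrightarrow(X\times_KX')_\Top
\longrightarrow X_\Top\times X'_\Top.
\]
The composite is open by (1), and the images of the first map cover its target as the charts
vary. So the second map, which is bijective, is open. If $Y$ is locally separated, then
$X\times_YX\to X\times_KX$ is an immersion, and Lemma~\ref{test} applies.

(3) If $g$ is \'etale, the diagonal $X\to X\times_YX$ is an open immersion. By (2), each point
of $X_\Top$ then has a neighbourhood $\Omega$ such that $\Omega\times\Omega$ meets
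$(X\times_YX)(K)$ only in the diagonal. Thus $g_\Top$ is locally injective, and by (1) it is a
local homeomorphism. This applies to charts of $Y$, so for smooth $g$ we may assume after base
change that $Y$ is a variety. Replacing $X$ by a small chart at a given point, we may also
assume that $g$ factors through an \'etale morphism $X\to\Aa^n_Y$. Then $g_\Top$ is a local
homeomorphism followed by the projection $Y_\Top\times K^n\to Y_\Top$, so it has local
sections.
\end{proof}

\subsection{Torsors under a smooth group}

\begin{proposition}\label{smooth}
Let $f:X\to Y$ be a torsor over a $K$-space under a smooth algebraic $K$-group $G$. Then
$f_\Top$ is open and its image $I$ is open and closed. If $Y$ is locally separated, then
$X_\Top\to I$ is a principal $G_\Top$-bundle.
\end{proposition}

\begin{proof}
Since $f$ is smooth, $f_\Top$ is open by \ref{open}\,(1). For $y\in Y(K)$, let $E_y\to Y$ be
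the sheaf of isomorphisms of $G$-torsors from $X_y\times_KY$ to $X$. Locally on $Y$ it is
isomorphic to $G\times_KY$, so it is a $K$-space smooth over $Y$. The image of $E_y(K)$ is the
set $\{y'\in Y(K)\mid X_{y'}\cong X_y\}$, which is therefore an open neighbourhood of $y$. If
$y\notin I$, then $X_y$ has no $K$-point and this neighbourhood misses $I$. Thus $I$ is closed.

Suppose that $Y$ is locally separated. By \ref{open}\,(3), $I$ is covered by open sets $\Omega$
over which $f_\Top$ has a continuous section $s$. Let $\delta:X\times_YX\to G$ be the morphism
defined by $x\,\delta(x,x')=x'$. The maps
\[
(y,g)\longmapsto s(y)g\qquad\text{and}\qquad x\longmapsto\bigl(f(x),\,\delta(s(f(x)),x)\bigr)
\]
are mutually inverse equivariant bijections between $\Omega\times G_\Top$ and
$f_\Top^{-1}(\Omega)$. Both are continuous by \ref{open}\,(2).
\end{proof}

\section{Admissible valued fields; extracting roots}\label{s:adm}

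In this section $K$ is admissible of characteristic $p>0$, and $q$ is a power of $p$. For a
field $E$, the notation $E^q$ means the subfield of $q$-th powers.

\subsection{The Frobenius map}
We need two textbook facts.
\begin{enumerate}
\item[(i)] If $E/K$ is separable, then elements of $K$ that are linearly independent over $K^q$
are linearly independent over $E^q$ (MacLane's criterion, \cite[V, \S\,15]{BA}).
\item[(ii)] Let $F$ be complete for a nontrivial valuation of any rank. In a Hausdorff
topological $F$-vector space, every finite-dimensional subspace has the product topology with
respect to any basis \cite[VI, \S\,5, no.~2, Prop.~4]{BAC}. Such a subspace is therefore
complete, hence closed.
\end{enumerate}

\begin{lemma}\label{frob}
Let $L/K$ be a finite extension with $L^q\subset K$. Then the map $\varphi:L\to K$,
$t\mapsto t^q$, is a closed embedding.
\end{lemma}

\begin{proof}
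Identify $L$ with $K^{\oplus d}$ by means of a basis $e_1,\dots,e_d$, and put $c_i=e_i^q\in K$.
Then $\varphi$ is the restriction of
\[
\wh\varphi:\wh K^{\oplus d}\longrightarrow\wh K,\qquad
(x_1,\dots,x_d)\longmapsto\sum_i c_ix_i^q.
\]
The $c_i$ are linearly independent over $K^q$, hence over $F=\wh K^q$ by (i). Since
$v(x^q)=q\,v(x)$, the map $x\mapsto x^q$ is an isomorphism of topological fields from $\wh K$
onto its subfield $F$. In particular $F$ is complete. By (ii), applied to the $F$-vector space
$\wh K$, the map $\wh\varphi$ is a closed embedding.

It remains to check that $\wh\varphi^{-1}(K)=K^{\oplus d}$. Suppose that $a=\wh\varphi(x)$ lies
in $K$. Then $a,c_1,\dots,c_d$ are linearly dependent over $F$, hence over $K^q$ by (i). As the
$c_i$ are independent, $a=\varphi(x')$ for some $x'\in K^{\oplus d}$. Since $\wh\varphi$ is
injective, $x=x'$.
\end{proof}

\subsection{Application to the Weil restriction}

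\begin{proposition}\label{rho}
In the situation of \S\,\ref{ss:twist}, the map $\rho_\Top:W_\Top\to Y_\Top$ is a closed
embedding.
\end{proposition}

\begin{proof}
We must show that $\rho_\Top$ is injective and closed. The formation of $W$ commutes with base
change. Injectivity can be checked on fibres, and closedness by Lemma~\ref{test}. So we may
assume that $Y=\Spec A$ and $Q=\Spec D$.

Choose generators $b_1,\dots,b_n$ of the $A\otimes_KL$-algebra $D$. By \ref{factor}\,(2), the
elements $a_i=b_i^q$ lie in $A$. The $b_i$ define a closed immersion $Q\to\Aa^n_{Y_L}$, which
identifies $W_\Top$ with a closed subspace of $Y_\Top\times L^n$ (\S\,\ref{ss:conv}). Every
point $(y,t_1,\dots,t_n)$ of this subspace satisfies $t_i^q=a_i(y)$. In other words, the square
\[
\begin{CD}
W_\Top @>>> Y_\Top\times L^n\\
@V{\rho_\Top}VV @VV{\id\times\varphi\times\dots\times\varphi}V\\
Y_\Top @>{(\id,\,a_1,\dots,a_n)}>> Y_\Top\times K^n
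\end{CD}
\]
commutes. The top arrow is a closed embedding, and so is the right one by Lemma~\ref{frob}. The
bottom arrow is continuous and injective. Hence $\rho_\Top$ is injective and closed.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

If $G$ is smooth, all the assertions follow from Proposition~\ref{smooth}. So assume that $G$
is not smooth; then $K$ has positive characteristic. By noetherian induction on the subgroups
of $G$, we may assume that the theorem holds for every torsor, over any $K$-space, under a
subgroup different from $G$.

Write $f=h\circ\pi$, where $\pi:X\to Z$ and $h=\rho\circ j:Z\to Y$ are as in
Proposition~\ref{factor}. By Lemma~\ref{H}, the theorem holds for the $H$-torsor $\pi$, and the
closed embedding $H_\Top\to G_\Top$ is an isomorphism of topological groups. Let
$J\subset Z_\Top$ be the image of $\pi_\Top$.

By \ref{factor}\,(1), \ref{test} and \ref{rho}, \emph{the map $h_\Top$ is a locally closed
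embedding, and a closed embedding if $G$ satisfies $(*)$}. In particular it identifies $J$ with
$I$, and the map $X_\Top\to J$ with the map $X_\Top\to I$.

\smallskip\noindent(1)(a) The set $J$ is locally closed in $Z_\Top$, so $I$ is locally closed
in $Y_\Top$.

\smallskip\noindent(1)(b) Suppose that $K$ is perfect. Then $L=K$, the group $H=S$ is smooth,
and $Z=Q=W$. By \ref{factor}\,(2), the fibre of $h$ at a point of $Y(K)$ is the spectrum of an
algebra $D\supset K$ whose $q$-th powers lie in $K$. It has the $K$-point
$b\mapsto(b^q)^{1/q}$. So the embedding $h_\Top$ is surjective, hence a homeomorphism. As $J$
is open and closed by Proposition~\ref{smooth}, so is $I$.

\smallskip\noindent(1)(c) If $G$ satisfies $(*)$, then so does $H$ by Lemma~\ref{j0}. Thus $J$
is closed and $h_\Top$ is a closed embedding, so $I$ is closed. The three special cases are
given by Lemma~\ref{star}.

\smallskip\noindent(2) The map $X_\Top\to J$ is open, hence so is $X_\Top\to I$. The latter is
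then a quotient map, and its fibres are the $G(K)$-orbits.

\smallskip\noindent(3) The morphism $h$ is separated, being an immersion followed by an affine
morphism. If $Y$ is locally separated, both arrows in $Z\to Z\times_YZ\to Z\times_KZ$ are
therefore immersions, so $Z$ is locally separated. Hence $X_\Top\to J$ is a principal bundle
under $H_\Top=G_\Top$, and so is $X_\Top\to I$.\qed

\section{Examples and complements}\label{s:ex}

\subsection{An orbit that is not closed}
Here is the factorization in the example of \cite[\S\,7.1]{GGM}. Let $K$ be admissible and
imperfect, of characteristic $p$, and let $z\in K\smallsetminus K^p$. Take
$X=\GG_a\rtimes\GG_m$ and $Y=\Aa^1$. The morphism $f(x,u)=x^p+u^pz$ is a torsor under the
subgroup $G=f^{-1}(z)$ of $X$.

Put $\theta=z^{1/p}$ and $L=K(\theta)$. Then $S$ has equation $x+u\theta=\theta$, so $H=1$. The
function $x+u\theta$ identifies $Q$ with $\Aa^1_L$, which maps to $Y_L$ by $t\mapsto t^p$. Thus
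$W\cong\Aa^p_K$, and the fibres of $\rho$ are affine of dimension $p-1$. On $K$-points the
factorization reads
\[
K\times K^\times\xrightarrow{\ (x,u)\,\mapsto\,x+u\theta\ }L\xrightarrow{\ t\,\mapsto\,t^p\ }K.
\]
The second map is a closed embedding. The first is an embedding with image
$K+K^\times\theta$, which is locally closed but not closed. So $I$ is not closed, and the
failure comes entirely from the immersion $j$.

\subsection{The separability hypothesis is necessary}
The separability of $\wh K/K$ was used only in Lemma~\ref{frob}. Counterexamples over certain
non-admissible fields are given in \cite[\S\,7.2]{GGM}. The groups considered in
\cite[3.5.4\,(a)]{GGM} yield one over every field for which separability fails.

\begin{proposition}
If $\wh K/K$ is not separable, then assertion {\rm(1)(a)} of Theorem~\ref{main} fails for some
torsor over $\Aa^1_K$ under a commutative group.
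\end{proposition}

\begin{proof}
By MacLane's criterion there are $c_0,\dots,c_n\in K$ that are linearly independent over $K^p$
and dependent over $\wh K^p$. After renumbering, $c_0=\sum_{i=1}^nc_it_i^p$ with $t_i\in\wh K$.
The homomorphism $f:\GG_a^n\to\GG_a$ given by $f(x)=\sum_{i=1}^nc_ix_i^p$ is nonzero, so it is
a torsor under its kernel. The image $I$ of $f_\Top$ is a subgroup of $K$ that does not contain
$c_0$. Its closure does contain $c_0$, because $K$ is dense in $\wh K$. Since a locally closed
subgroup of a topological group is closed, $I$ is not locally closed.
\end{proof}

\end{document}
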